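\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\GL}{{\rm GL}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tE}{\tilde{E}}

\begin{document}
\title[Surface singularities with few torsors]
{Surface singularities with few finite torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Esnault and Viehweg that a normal
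surface singularity in characteristic $p>0$ with finite local Nori
fundamental group-scheme is rational. When this group-scheme is trivial, we
obtain smoothness without the classification of rational double points.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field, and let $(X,x)$ be a {\it surface
singularity} over $k$. By this we mean that $X=\Spec A$ for a complete normal
noetherian local $k$-algebra $A$ of dimension $2$ with residue field $k$, and
that $x$ is the closed point. Write $U$ for the complement of $x$. The
starting point of the subject is the following criterion
(\cite{Mum}, \cite{Fle}).

\begin{thm}[Mumford, Flenner]\label{MF}
In characteristic $0$, the germ $(X,x)$ is smooth exactly when every finite
\'etale covering of $U$ splits.
\end{thm}

In characteristic $p>0$, \'etale coverings do not suffice. The singularity
$uv=w^p$ has a purely inseparable covering by
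$\widehat{\A}^2=\Spec k[[s,t]]$, so its punctured spectrum is simply
connected. Esnault and Viehweg \cite{EV} therefore considered torsors under
all finite $k$-group-schemes. They defined a profinite group-scheme
$\pi=\pi^N_{\rm loc}(U,X,x)$, which records the failure of such torsors to
extend from $U$ to $X$. Their main result \cite[Theorem~4.2]{EV} says that
$(X,x)$ is rational if $\pi$ is finite, that its canonical covering is then a
rational double point provided its degree is prime to $p$, and that $(X,x)$
itself is a rational double point if $\pi=0$. (Here and below, a smooth point
counts as a rational double point.) The proof first determines the shape of
the exceptional divisor by $\ell$-adic cohomology and purity, and then applies
Boutot's description \cite{Bou} of torsors by the local Picard functor.

To go further when $\pi=0$, they use Artin's classification \cite{Ar2} of the
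rational double points and his coverings of them. This yields a finite
morphism $\widehat{\A}^2\to X$, and smoothness up to three possible exceptions
\cite[Corollary~4.3]{EV}. Liedtke, Martin and Matsumoto \cite{LMM} removed the
exceptions, as part of their study of the torsors over each singularity on
Artin's list.

In this note we prove these statements (Theorem \ref{main} and Corollary
\ref{smooth}) by two counting arguments.
\begin{itemize}
\item[1)] Torsion line bundles on $U$ are distinguished by characters of
$\pi$. On the other hand, in characteristic $p$ {\it every} commutative
algebraic group of positive dimension has infinitely many torsion points. So
if $\pi$ is finite, the Jacobian of the thickened exceptional curve vanishes,
and $(X,x)$ is rational.
\item[2)] On a rational double point, a vector bundle $E$ on $U$ has only
finitely many iterated Frobenius pull-backs. By Lang's theorem, $E$ then comes
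from a finite torsor. So if $\pi=0$, all vector bundles on $U$ are trivial,
and this forces $A$ to be regular.
\end{itemize}
The first argument gives the whole of \cite[Theorem~4.2]{EV}. It needs no
$\ell$-adic cohomology, no local Picard functor and no information on the
configuration of the exceptional curves. The second one replaces Artin's list.
It involves no equations and is the same for all $p$.

We assume only definitions from \cite{EV}. We share with that paper the use of
the canonical covering, of $\mu_p$-torsors to rule out $\G_a$, and of the
Picard group of a desingularization, which goes back to \cite{Mum} and
\cite{Lip1}. The two ingredients of 2) are known, and we include their proofs:
Lemma \ref{lang} is a familiar variant of a theorem of Lange and Stuhler
\cite{LS}, and Lemma \ref{AV} is due to Artin and Verdier \cite{AV}. To our
knowledge they have not been combined before to prove the smoothness
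criterion.

The characteristic is $p>0$, except in Remark \ref{zero}.

\section{Finite torsors on the punctured spectrum}
\subsection{The local Nori fundamental group-scheme}
A {\it finite torsor} is an fppf torsor under a finite $k$-group-scheme $G$.
The {\it order} of $G$ is $\dim_k\sO(G)$. A {\it reduction} of a $G$-torsor
$P$ to a subgroup-scheme $H$ is an $H$-torsor $Q\subset P$, or equivalently a
section of $P/H$.

Nori's profinite group-scheme $\pi^N(X,x)$ is the group of a pointed
pro-torsor $W_X\to X$ which maps uniquely to every finite torsor on $X$
pointed above $x$ \cite[Chapter~II]{N}. The profinite group-scheme
$\Pi=\pi^N_{\rm loc}(U,x)$ and its pro-torsor $W\to U$ are defined likewise in
\cite[Section~2.2]{EV}. There a torsor $P\to U$ is pointed by choosing a point
above $x$ in the integral closure of $X$ in $P$, which is always possible. We
use only the following part of the definition, in which base points on $U$ play
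no role.
\begin{itemize}
\item[a)] Every finite $G$-torsor on $U$ is induced from $W$ by some
homomorphism $\Pi\to G$.
\item[b)] The pro-torsor $W_X|_U$ is induced from $W$ by a homomorphism
$\rho:\Pi\to\pi^N(X,x)$, and $\pi=\pi^N_{\rm loc}(U,X,x)$ is the kernel of
$\rho$.
\end{itemize}

\begin{lem}\label{reduction}
Assume that $\pi$ is finite of order $d$. Then every finite torsor on $U$ has
a reduction $Q$, with group $H$ say, for which there is a normal
subgroup-scheme $N\subset H$ of order $\le d$ such that $H/N$ is connected and
the $H/N$-torsor $Q/N$ extends to $X$.
\end{lem}

\begin{proof}
Let $G_\alpha$ be a finite quotient of $\pi^N(X,x)$, and let $X_\alpha\to X$
be the corresponding pointed torsor. By the uniqueness in Nori's definition,
it has no pointed reduction to a proper subgroup-scheme. By Hensel's lemma,
the \'etale covering $X_\alpha/G_\alpha^0$ has a section through its base
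point, so $G_\alpha$ is connected. Thus $X_\alpha$ has a single point above
$x$, and it has no proper reduction at all.

Let $K$ be the image of $\Pi$ in $G_\alpha$. By b), the finite $X$-scheme
$X_\alpha/K$ has a section over $U$. This scheme is affine and
$H^0(U,\sO_U)=A$, so the section extends to $X$. Hence $K=G_\alpha$. As this
holds for all $\alpha$, the map $\rho$ identifies $\Pi/\pi$ with $\pi^N(X,x)$.

Now let a torsor be induced by $\varphi:\Pi\to G$. Put $H=\varphi(\Pi)$ and
$N=\varphi(\pi)$, and let $Q$ be induced by $\Pi\to H$. Then $H/N$ is a finite
quotient $G_\alpha$ of $\Pi/\pi$, and $Q/N=X_\alpha|_U$.
\end{proof}

\subsection{Torsion line bundles}
A torsion line bundle on $U$ comes from a $\mu_n$-torsor, hence from a
character of $\Pi$. If the character is trivial on $\pi$, the bundle extends
to the local scheme $X$ and is trivial. So the order of $\pi$ bounds the
torsion of $\Pic(U)$. To treat the canonical covering, we need the same bound
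on \'etale coverings of $U$.

\begin{prop}\label{torsion}
Assume that $\pi$ is finite of order $d$. Let $V\to U$ be a connected finite
\'etale Galois covering, for instance $V=U$. Then $\Pic(V)$ has at most $d$
torsion elements.
\end{prop}

\begin{proof}
Let $L_0,\dots,L_d$ be line bundles on $V$ with $L_i^{\otimes n}\cong\sO_V$
for some $n\ge1$. We have to show that two of them are isomorphic. Each $L_i$
is associated to a $\mu_n$-torsor. Let $T\to V$ be the product of these
torsors, with group $\Delta=\mu_n^{d+1}$.

We pass to a torsor on $U$ by the usual wreath product construction. Let the
Galois group $\Gamma$ act on $V$ from the right, and let $P$ be the fibre
product over $V$ of the $\gamma^*T$, for $\gamma\in\Gamma$. A point of $P$ is
a tuple $(v,(t_\gamma)_\gamma)$, where $t_\gamma$ is a point of $T$ above
$v\gamma$. The group-scheme $\Delta^\Gamma=\prod_\gamma\Delta$ acts on the
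$t_\gamma$, and $\delta\in\Gamma$ sends the tuple to
$(v\delta,(t_{\delta\gamma})_\gamma)$. This makes $P\to U$ a torsor under
$\Delta^\Gamma\rtimes\Gamma$. Each $L_i$ is associated to the
$\Delta^\Gamma$-torsor $P\to V$ by a character.

Apply Lemma \ref{reduction} to $P\to U$, and put $H'=H\cap\Delta^\Gamma$. Then
$Q/H'$ is a reduction of the connected $\Gamma$-torsor $V$, so it equals $V$.
Thus $Q\to V$ is a reduction of $P\to V$ to $H'$, and $L_i$ is associated to
it by a character $\chi_i$ of $H'$. The quotient $H/H'N$ is both \'etale and
connected, hence trivial. Therefore
\[ H'/(H'\cap N)=H/N. \]
Distinct characters are linearly independent, so $H'\cap N$ has at most $d$ of
them. Hence $\chi_i\chi_j^{-1}$ is trivial on $H'\cap N$ for some $i\ne j$,
and comes from a character $\psi$ of $H/N$. Then $L_i\otimes L_j^{-1}$ is the
pull-back of the line bundle on $U$ associated to $Q/N$ by $\psi$. That bundle
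extends to $X$, since $Q/N$ does, and so it is trivial.
\end{proof}

\subsection{Torsors produced by Frobenius}
Let $F$ denote the absolute Frobenius. For a matrix $g$, let $g^{(n)}$ be
obtained by raising the entries to the power $p^n$. The endomorphism
$g\mapsto g^{(n)}$ of $\GL_r$ is finite and faithfully flat. Lang's theorem
\cite{Lang} says that for $n\ge1$ the morphism $g\mapsto g^{(n)}g^{-1}$ from
$\GL_r$ to itself is finite, \'etale and surjective.

\begin{lem}[cf.\ \cite{LS}]\label{lang}
Let $E$ be a vector bundle of rank $r$ on $U$, with an isomorphism
$\theta:F^{a*}E\to F^{b*}E$ for some $0\le a<b$. Then $E$ is associated to a
torsor under a finite subgroup-scheme of $\GL_r$.
\end{lem}

\begin{proof}
The morphism $\lambda(g)=g^{(b)}(g^{(a)})^{-1}$ is $g\mapsto g^{(a)}$ followed
by Lang's map for $n=b-a$. So it is finite and faithfully flat, and
$G=\lambda^{-1}(1)=\{g:g^{(a)}=g^{(b)}\}$ is a finite subgroup-scheme of
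$\GL_r$.

For a $U$-scheme $S$, a basis $e$ of $E_S$ gives a basis $F^{n*}e$ of
$(F^{n*}E)_S$, and $F^{n*}(eg)=(F^{n*}e)g^{(n)}$ for $g\in\GL_r(S)$. Let $P$
be the closed subscheme of the frame bundle of $E$ defined by
$\theta(F^{a*}e)=F^{b*}e$. If $e\in P(S)$, then $eg\in P(S)$ exactly when
$g\in G(S)$. Locally on $U$, choose a basis $e_0$ of $E$ and write
$\theta(F^{a*}e_0)=(F^{b*}e_0)u$ with an invertible matrix $u$. Then $e_0g$
lies in $P$ exactly when $\lambda(g)=u$. So $P\to U$ is locally a base change
of $\lambda$, hence finite and faithfully flat. It is therefore a reduction of
the frame bundle to $G$.
\end{proof}

\section{Line bundles and vector bundles on a desingularization}
Choose a desingularization $\sigma:\tX\to X$ \cite{Lip2}. If $X$ is smooth,
take the blow-up of $x$. Then $\sigma$ is an isomorphism over $U$, the reduced
fibre over $x$ is a curve $C$ with components $C_i$, and the matrix
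$(C_i\cdot C_j)$ is negative definite \cite[Lemma~14.1]{Lip1}. As the fibres
of $\sigma$ have dimension $\le1$, the functor $H^1(\tX,-)$ is right exact on
coherent sheaves. One calls $(X,x)$ {\it rational} if $H^1(\tX,\sO_{\tX})=0$.
We write $\Pic^0(\tX)$ for the group of line bundles of degree $0$ on every
$C_i$.

We use the following fact \cite[Sections~8.2, 8.4, 9.2]{BLR}. For a proper
curve $Z$ over $k$, reduced or not, the line bundles of degree $0$ on all
components of $Z$ are the $k$-points of a smooth connected commutative
algebraic group of dimension $h^1(Z,\sO_Z)$, the {\it Jacobian} of $Z$.

\begin{lem}\label{rational}
If $\Pic(U)$ has only finitely many torsion elements, then $(X,x)$ is
rational, $\Pic^0(\tX)=0$, and $\Pic(U)$ is finite.
\end{lem}

\begin{proof}
The group $\Pic(U)$ is the quotient of $\Pic(\tX)$ by the classes of the
$C_i$. Since $(C_i\cdot C_j)$ is nondegenerate, the restriction
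\begin{equation}\label{res}
\Pic^0(\tX)\to\Pic(U)
\end{equation}
is injective with finite cokernel.

By negative definiteness, there is an effective divisor $D$ with support $C$
such that $D\cdot C_i<0$ for all $i$. For $n\ge1$, the sheaf $\sO_D(-nD)$ is
the kernel both of $\sO_{(n+1)D}\to\sO_{nD}$ and of
$\sO^\times_{(n+1)D}\to\sO^\times_{nD}$. It has no higher cohomology for large
$n$, as $\sO_D(-D)$ is ample. So from some $Z=nD$ on, the groups
$H^1(\sO_{nD})$ and $\Pic(nD)$ are stationary, and trivializations of line
bundles lift from $nD$ to $(n+1)D$. The theorem on formal functions and
Grothendieck's existence theorem give $H^1(\tX,\sO_{\tX})=H^1(Z,\sO_Z)$ and
$\Pic(\tX)=\Pic(Z)$. Thus the Jacobian $J$ of $Z$ satisfies
\[ J(k)=\Pic^0(\tX),\qquad \dim J=\dim_kH^1(\tX,\sO_{\tX}). \]

Suppose $J\neq0$. By Chevalley's structure theorem, $J$ contains $\G_a$, or
contains $\G_m$, or is a nonzero abelian variety. Each of these groups has
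infinitely many torsion points over $k$, the first one because $p>0$. This
contradicts the injectivity of \eqref{res}. So $J=0$, which gives all three
assertions.
\end{proof}

The next lemma is needed only for Corollary \ref{smooth}. Its proof follows
the method of \cite{AV}, with the last step arranged as in
\cite[Section~3.5]{VdB}.

\begin{lem}[Artin--Verdier]\label{AV}
Assume that $(X,x)$ is rational and Gorenstein, and that $\Pic^0(\tX)=0$. Then
$U$ carries only finitely many vector bundles of each rank $r$, up to
isomorphism.
\end{lem}

\begin{proof}
Let $E$ be such a bundle. The $A$-module $M=H^0(U,E)$ is the double dual of
any coherent extension of $E$ to $X$. So it is finitely generated of depth
$2$. As $A$ is Gorenstein, local duality gives $\Ext^1_A(M,A)=0$. Put
$\tE=\sigma^*M/{\rm torsion}$. This sheaf extends $E$ and is globally
generated, so $H^1(\tX,\tE)=0$ by rationality.

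{\it The sheaf $\tE$ is locally free.} We have
\[ M\subset H^0(\tX,\tE)\subset H^0(\tX,\tE^{\vee\vee})\subset H^0(U,E)=M. \]
Hence $\tE^{\vee\vee}/\tE$ has no nonzero section. Having finite support, it
is zero. So $\tE$ is a reflexive sheaf on a regular surface, thus locally
free.

{\it One has $H^1(\tX,\tE^\vee)=0$.} Let $0\to\sO_{\tX}\to\sG\to\tE\to0$ be an
extension. By rationality, $0\to A\to H^0(\tX,\sG)\to M\to0$ is exact, and it
splits because $\Ext^1_A(M,A)=0$. A splitting induces a map
$\sigma^*M\to\sG$. As $\sG$ is torsion free, this map factors through $\tE$,
and it splits the given extension.

{\it There are finitely many possibilities for $L=\det\tE$.} Global generation
gives $L\cdot C_i\ge0$. Right exactness gives $H^1(C_i,\tE^\vee|_{C_i})=0$, so
by Riemann--Roch
\[ 0\le\chi(\tE^\vee|_{C_i})=r\chi(\sO_{C_i})-L\cdot C_i\le r-L\cdot C_i. \]
Thus the degrees $L\cdot C_i$ lie between $0$ and $r$. They determine $L$,
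since $\Pic^0(\tX)=0$.

{\it The bundle $\tE$ is determined by $r$ and $L$.} We may assume $r\ge2$.
Let $\Sigma\subset M$ be a finite dimensional $k$-subspace generating $\tE$.
The tuples in $\Sigma^{r-1}$ which are linearly dependent at a given closed
point of $C$ form a subvariety of codimension $2$. As $C$ is a curve, a
general tuple is independent at all closed points of $C$, and these are all
the closed points of $\tX$. Such a tuple defines a subbundle
$\sO_{\tX}^{r-1}\subset\tE$ with quotient $L$. Dually, we get
\[ 0\to L^{-1}\to\tE^\vee\to\sO_{\tX}^{r-1}\to0. \]
The class of this extension in
$\Ext^1(\sO_{\tX}^{r-1},L^{-1})=\Hom_A(A^{r-1},H^1(\tX,L^{-1}))$ is its
connecting homomorphism, which is surjective because $H^1(\tX,\tE^\vee)=0$.
Over the local ring $A$, two surjections from $A^{r-1}$ onto the same module
differ by an element of $\GL_{r-1}(A)$, since each is the direct sum of a
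minimal free cover and a zero map. So $r$ and $L$ determine $\tE^\vee$, and
hence $E$, up to isomorphism.
\end{proof}

\section{The Theorems}
Let $\omega_U$ be the restriction to $U$ of the dualizing sheaf of $X$. The
ring $A$ is Cohen--Macaulay with dualizing module $H^0(U,\omega_U)$, so it is
Gorenstein exactly when $\omega_U$ is trivial.

We recall why a rational Gorenstein singularity is a {\it rational double
point}, that is, has multiplicity $e\le2$. A rational singularity has
embedding dimension $e+1$ \cite[Corollary~6]{Ar1}. Dividing $A$ by two general
elements of its maximal ideal thus gives a ring of length $e$ and embedding
dimension $e-1$. The maximal ideal of this ring has square zero, so it lies in
the socle, which has length $1$ in the Gorenstein case.

\begin{thm}[{\cite[Theorem~4.2]{EV}}]\label{main}
The following holds for every surface singularity $(X,x)$ over $k$.
\begin{itemize}
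\item[1)] If $\pi^N_{\rm loc}(U,X,x)$ is finite of order $d$, then $(X,x)$ is
rational and $\Pic(U)$ has at most $d$ elements. In particular, $\omega_U$ has
finite order $m$.
\item[2)] If moreover $m$ is prime to $p$, there is a connected $\mu_m$-torsor
$h:V\to U$ such that the integral closure $(Y,y)$ of $X$ in $V$ is a rational
double point.\footnote{In the statement in \cite{EV}, the group of this finite
torsor is printed as $\pi^N(U,x)$. The torsor constructed in the proof there
is the present $\mu_m$-torsor.}
\item[3)] If $\pi^N_{\rm loc}(U,X,x)$ is trivial, then $\Pic(U)=0$ and $(X,x)$
is a rational double point.
\end{itemize}
\end{thm}

\begin{proof}
For 1), combine Proposition \ref{torsion} for $V=U$ with Lemma
\ref{rational}.

For 2), let $h:V\to U$ be the $\mu_m$-torsor defined by a trivialization of
$\omega_U^{\otimes m}$. It is \'etale because $p\nmid m$. It is connected,
because otherwise a component would be a reduction to some $\mu_{m'}$ with
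$m'<m$, and $\omega_U^{\otimes m'}$ would be trivial. So $Y$ is normal,
integral and finite over $X$. As $A$ is complete, $Y$ is local, and $(Y,y)$ is
a surface singularity with punctured spectrum $V$. It is rational by
Proposition \ref{torsion} and by Lemma \ref{rational} applied to $Y$. Since
$h$ is \'etale, $\omega_V=h^*\omega_U\cong\sO_V$. So $Y$ is also Gorenstein,
hence a rational double point.

For 3), take $d=1$ in 1). Then $(X,x)$ is rational and $\Pic(U)=0$, so
$\omega_U$ is trivial.
\end{proof}

We now sharpen 3). The result contains \cite[Corollary~4.3]{EV}, with the
identity as the finite morphism $\widehat{\A}^2\to X$. In this form it was
first obtained in \cite{LMM}.

\begin{cor}\label{smooth}
If $\pi^N_{\rm loc}(U,X,x)$ is trivial, then $X\cong\widehat{\A}^2$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\Pic(U)=0$. So $A$ is Gorenstein, and Lemma
\ref{rational} supplies the other hypotheses of Lemma \ref{AV}. Let $E$ be a
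vector bundle on $U$. The bundles $F^{n*}E$, $n\ge0$, all have the same rank,
so two of them are isomorphic. By Lemma \ref{lang}, $E$ is associated to a
finite torsor. By Lemma \ref{reduction} with $d=1$, a reduction of this torsor
extends to $X$. Hence $E$ extends to a vector bundle on $X$, and so $E$ is
trivial.

Now choose an exact sequence
\[ 0\to M\to A^n\to A\to k\to0. \]
The map $\sO_U^n\to\sO_U$ is surjective, so its kernel $E$ is a vector bundle,
and $H^0(U,E)=\Ker(A^n\to A)=M$. As $E$ is trivial, $M$ is free. Thus $k$ has
finite projective dimension over $A$, and $A$ is regular by the theorem of
Auslander, Buchsbaum and Serre. Being complete, it is isomorphic to
$k[[s,t]]$.
\end{proof}

\begin{rmk}\label{zero}
The proof of Theorem \ref{main} above, like the one in \cite{EV}, is for
$p>0$. In characteristic $0$, the group $\pi$ is the \'etale fundamental group
of $U$, and Corollary \ref{smooth} is the classical Theorem \ref{MF}. Theorem
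\ref{main}, with no condition on $m$, is then a consequence of it. Indeed, if
$\pi$ is finite, the universal covering of $U$ is the punctured spectrum of a
regular ring, so it has trivial Picard group. Taking norms shows that
$\Pic(V)$ is torsion for every $V$ as in Proposition \ref{torsion}. That
proposition holds in any characteristic, so $\Pic(V)$ is finite. This again
gives $J=0$ in the proof of Lemma \ref{rational}, and the rest is unchanged.
\end{rmk}

\end{document}
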